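\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Zero-sums in sequences with many distinct terms]{The Erd\H{o}s--Ginzburg--Ziv Theorem for Sequences with Many Distinct Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\leq k<n$, let $g(n,k)$ be the least length which forces an $n$-term zero-sum subsequence in a sequence over $\Z/n\Z$ having at least $k$ distinct terms. The problem of determining $g(n,k)$ goes back to Brakemeier and to Bialostocki and Lotspeich. Its value is known for $k\leq \sqrt{2n-1}+1$ and for $k>\frac n2+1$. We define an explicit integer $\lambda(n,k)$, which depends on the divisors of $n$, and prove for all sufficiently large $n$ and every $k$ that $g(n,k)$ is $n+\lambda(n,k)+1$ or $n+\lambda(n,k)+2$. Both values occur. The smaller one is correct when $n$ is prime, for all but $O(n^{9/10})$ values of $k$, and whenever $\lfloor k^2/4\rfloor\leq n-2$. The last case extends the formula $g(n,k)=2n-1-\lfloor (k-1)^2/4\rfloor$ to essentially its full range of validity, since that formula fails once $\lfloor k^2/4\rfloor>n$.
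\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Basic Notation}
All groups are finite cyclic and written additively. A \emph{sequence} $S$ over a group $G$ is a finite multiset of elements of $G$. We write $|S|$ for its length, $\sigma(S)$ for its sum, $\supp(S)$ for the set of its distinct terms, and $\Sigma_s(S)$ for the set of sums of its $s$-term subsequences. A set is regarded as a sequence without repetition.

For $A,B\subseteq G$, the sumset is $A+B$, the $j$-fold sumset of $A$ is $jA$, and $A+_uB$ is the set of elements having at least $u$ representations $a+b$ with $(a,b)\in A\times B$. The stabilizer of $A$ is $\mathsf H(A)=\{x:\;x+A=A\}$, and $\phi_H$ is the quotient map modulo a subgroup $H$. Intervals consist of integers, and $x^+=\max\{x,0\}$.

\subsection*{Background}
The Erd\H{o}s--Ginzburg--Ziv Theorem \cite{egz} says that any $2n-1$ terms from $\Z/n\Z$ include $n$ with sum zero. The extremal sequences have just two distinct terms, which suggests the following question. For $2\leq k<n$, what is the least integer $g(n,k)$ such that $0\in\Sigma_n(S)$ for every sequence $S$ over $\Z/n\Z$ with $|S|\geq g(n,k)$ and $|\supp(S)|\geq k$?

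This function was introduced by Brakemeier \cite{brak} and by Bialostocki and Lotspeich \cite{BL}. Wang \cite{wang} computed it for $n$ large in terms of $k$, and Bialostocki, Dierker, Grynkiewicz and Lotspeich \cite{BDGL} did so for $k\leq \sqrt{n+4}+1$. Savchev and Chen \cite[Section 5]{SC} obtained the following range.

\begin{theirtheorem}\label{thm-sc}
If $n\geq 4$ and $2\leq k\leq \sqrt{2n-1}+1$, then
\be\label{classical} g(n,k)=2n-1-\lfloor (k-1)^2/4\rfloor.\ee
\end{theirtheorem}

Their proof rests on a description of the sequences with $|S|>\frac32n-1$ and $0\notin \Sigma_n(S)$, and that description fails for shorter sequences. At the other end, Gallardo, Grekos and Pihko \cite{GGP} showed $g(n,k)=n+2$ for $k>\frac n2+1$. Further estimates are due to Hennecart \cite{hen1} \cite{hen2}. For general $n$, we know of no earlier formula, exact or with bounded error, that covers the values of $k$ in between.

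A sequence of length $n+\ell$ has $0\in \Sigma_n(S)$ exactly when $\sigma(S)\in\Sigma_\ell(S)$, so the question concerns the growth of subsum sets. We use three basic results on this. The first is from \cite{kneser}, and the second from \cite{DH}.

\begin{theirtheorem}[Kneser's Theorem]
If $A_1,\ldots,A_s\subseteq G$ are nonempty and $H=\mathsf H(\sum_i A_i)$, then $|\phi_H(\sum_iA_i)|\geq \sum_i|\phi_H(A_i)|-s+1$.
\end{theirtheorem}

\begin{theirtheorem}[Dias da Silva--Hamidoune Theorem]\label{thm-dh}
If $p$ is prime, $A\subseteq \Z/p\Z$ and $s\leq |A|$, then $|\Sigma_s(A)|\geq \min\{p,\,s(|A|-s)+1\}$.
\end{theirtheorem}

\begin{theirtheorem}\label{thm-part}
Let $X\subseteq G$ be nonempty, let $S$ be a sequence over $G$, let $0\leq s\leq |S|$, and let $H=\mathsf H(X+\Sigma_s(S))$. If $v_Z$ is the number of terms of $S$ in the coset $Z$, then
$$|\phi_H(X+\Sigma_s(S))|\geq |\phi_H(X)|-s+\sum_{Z\in G/H}\min\{s,v_Z\}.$$
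\end{theirtheorem}

Theorem \ref{thm-part} comes from Grynkiewicz's representation of subsum sets as sumsets with a fixed summand \cite[Theorem 1.1]{Gpart}, applied to the set $X+H$ and the subgroup $L=H$. Items 1 and 3 there give the bound directly, and Item 2 gives it by Kneser's Theorem. See also \cite{DGM}.

To state our result, define for $d\geq 1$ and $x,k,\ell\geq 0$
$$F_d(x,\ell)=\sum_{i\geq 1}\min\{\ell,(x-id)^+\},\qquad
W_d(k,\ell)=\ell+\min_{0\leq x\leq k}\big(F_d(x,\ell)+F_d(k-x,\ell)\big).$$
The number $W_d(k,\ell)$ measures how far the $\ell$-term subsums spread when $k$ distinct terms are packed into consecutive cosets of a subgroup of order $d$, and terms are repeated in only two adjacent cosets. For $n\geq 2$, put
$$\lambda(n,k)=\max\{\ell\geq 0:\; W_d(k,\ell)\leq n/d-2\ \mbox{ for some divisor $d$ of $n$}\}.$$

\begin{theorem}\label{thm-main}
There is an absolute constant $n_0$ such that, for $n\geq n_0$ and $2\leq k<n$,
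$$n+\lambda(n,k)+1\leq g(n,k)\leq n+\lambda(n,k)+2.$$
The lower bound is attained in each of the following cases.
\begin{itemize}
\item[1.] $\lfloor k^2/4\rfloor\leq n-2$. In this case \eqref{classical} holds.
\item[2.] $n$ is prime.
\item[3.] $k\geq 20n^{9/10}$ and $\lambda(n,k)=\lambda(n,k-4\lceil n^{3/5}\rceil)$. This covers all but $O(n^{9/10})$ values of $k$.
\end{itemize}
\end{theorem}

Section \ref{sec-lower} proves the lower bound for all $n$. It also shows that \eqref{classical} fails whenever $\lfloor k^2/4\rfloor>n$, and that the upper bound is attained for infinitely many $n$. We do not decide between the two values in every remaining case, and we do not compute $n_0$. The upper bound is proved in Section \ref{sec-small} for lengths $n+\ell$ with $\ell\leq n^{1/10}$, and in Section \ref{sec-large} for greater lengths. In both ranges, a few summands are set aside to produce a structured set $X$, and we study the sum of $X$ with subsums of the other terms.

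\section{Lower Bounds for General $k$}\label{sec-lower}

Call a sequence $S$ over $G$ \emph{$\ell$-critical}, where $\ell\geq0$, if $|S|-\ell$ is a positive multiple of $|G|$ and $S$ has no zero-sum subsequence of length $|S|-\ell$. The latter condition says $\sigma(S)\notin\Sigma_\ell(S)$. We use the following facts freely.

Translating all terms preserves criticality. Deleting $e\leq \ell$ terms leaves an $(\ell-e)$-critical sequence, and the deleted terms can be chosen so that the support is unchanged. An $\ell$-critical sequence with all terms in a subgroup is $\ell$-critical over that subgroup. Finally, repeated use of the Erd\H{o}s--Ginzburg--Ziv Theorem gives $\ell\leq |G|-2$.

\begin{lemma}\label{lem-W}
Let $h=\min\{\ell,\lfloor k/2\rfloor\}$.
\begin{itemize}
\item[1.] $W_d(k+1,\ell)\geq W_d(k,\ell)$ and $W_d(k,\ell+1)\geq W_d(k,\ell)+1$.
\item[2.] $W_1(k,\ell)=h(k-h)+\ell-h$. This is $\ell(k-\ell)$ for $\ell\leq k/2$, and $\ell+\lfloor (k-1)^2/4\rfloor$ for $\ell\geq \lfloor k/2\rfloor$.
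\item[3.] $hk/(16d)\leq W_d(k,\ell)\leq \ell+h(k-h)/d$. Hence $\lambda(n,k)\leq 16n/k$ for $k\geq 8\sqrt n$.
\item[4.] If $\ell\geq \lfloor k/2\rfloor$, then $dW_d(k,\ell)\geq W_1(k,\ell)-d/2$.
\item[5.] If $k\leq cd+\rho$ with $c\geq 2$ and $0\leq \rho\leq d$, then $W_d(k,\ell)\leq (c-1)\ell+\min\{\rho,\ell\}$.
\item[6.] If the integers $a_t\in [0,d]$, for $t\in \Z$, have sum $k$, then for any $t_0$,
$$W_d(k,\ell)\leq \ell+\sum_{t>t_0}\min\Big\{\ell,\sum_{i>t}a_i\Big\}+\sum_{t<t_0}\min\Big\{\ell,\sum_{i\leq t}a_i\Big\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Item 1 is clear. Since $F_1(x,\ell)$ is convex in $x$, the minimum defining $W_1$ occurs at $x=\lceil k/2\rceil$, which gives Item 2.

The upper bound in Item 3 follows from $dF_d\leq F_1$. The lower bound follows from $W_d\geq \ell$ if $k<4d$. Otherwise, for $x\geq k/2$, at least $k/(8d)$ summands of $F_d(x,\ell)$ are at least $h/2$. For $\ell=\lambda(n,k)$ we thus have $hk\leq 16n$, which forces $h=\ell$ when $k\geq 8\sqrt n$.

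For Item 4, we may assume $\ell=h=\lfloor k/2\rfloor$ by Items 1 and 2. Let $E(x)=\sum_{i\geq 1}(x-id)^+$. Comparison with an integral gives $x(x-d)/2\leq dE(x)\leq x^2/2$ for $x\geq 0$. If $x+y=k$ with $x\geq y\geq 0$, and $z=x-h$, then
$$F_d(x,h)+F_d(y,h)=E(x)+E(y)-E(z)\quad\mbox{ and }\quad x^2+y^2\geq 2h(k-h)+z^2.$$
So $dW_d(k,h)\geq dh+h(k-h)-dk/2$, as required.

For Item 5, take $k=cd+\rho$ and $x=d$. For Item 6, take $x=\sum_{i>t_0}a_i$.
\end{proof}

The first construction below is from \cite{BDGL}. Sets of the shape used in the third also occur in the study of restricted sumsets \cite{bajnok}.

\begin{lemma}\label{lem-lower}
If $2\leq k<n$, then $g(n,k)\geq n+\lambda(n,k)+1$.
\end{lemma}

\begin{proof}
Let $\ell=\lambda(n,k)$ and choose $d\mid n$ with $W_d(k,\ell)\leq n/d-2$. Since $W_1(k,1)=k-1$, we have $\ell\geq 1$, and we may take $d=1$ if $\ell=1$. We construct an $\ell$-critical sequence of length $n+\ell$ with exactly $k$ distinct terms.

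Suppose $d=1$ and $k\leq 2\ell$. Let $x=\lceil k/2\rceil$ and $y=\lfloor k/2\rfloor$, so $\ell+\binom x2+\binom y2\leq n-2$. Take each element of $[1-y,x]$ once. Add copies of $0$ and $1$ until there are $\ell+1+\binom y2$ positive and $n-1-\binom y2$ nonpositive terms. The $\ell$-term subsums lie in $[-\binom y2,\ell+\binom x2]$, while the total sum is $\ell+1+\binom x2$, which is congruent to none of them.

Suppose $d=1$ and $k>2\ell$. Take each element of $[1,k]$ once and add $n+\ell-k$ terms from $[\ell,k-\ell+1]$. The $\ell$-term subsums lie in a fixed interval of $\ell(k-\ell)+1<n$ integers. The total sum can take $(n+\ell-k)(k-2\ell+1)+1$ consecutive values. Both factors are at least $2$ and their sum is $n-\ell+1$, so this number is at least $2(n-\ell-1)+1\geq n$. Hence the total sum can be placed outside that interval modulo $n$.

Suppose $d,\ell\geq 2$. Let $q=n/d$ and let $H$ be the subgroup of order $d$. From $F_d(x,\ell)\geq 2(x-d)/d$ we get $W_d(k,\ell)\geq 2k/d-2$, so $k\leq n/2$. Let $x$ and $y=k-x$ attain the minimum defining $W_d(k,\ell)$. We may assume $x,y\geq 1$. Choose $x$ elements filling $1+H,2+H,\ldots$ in turn, and $y$ elements filling $H,-1+H,\ldots$ in turn. This uses at most $2+F_d(x,\ell)+F_d(y,\ell)\leq q$ cosets, so the elements are distinct. Add $n+\ell-k\geq q$ further copies of chosen elements from $H\cup(1+H)$. Modulo $q$, the $\ell$-term subsums lie in $[-F_d(y,\ell),\ell+F_d(x,\ell)]$, which misses a residue, while the total sum can be given any residue.
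\end{proof}

Two remarks show the limits of Theorem \ref{thm-main}. First, suppose $\lfloor k^2/4\rfloor>n$ and let $\ell=n-1-\lfloor (k-1)^2/4\rfloor\leq \lfloor k/2\rfloor-2$. If $\ell\geq 1$, then $W_1(k,\ell)=\ell+\ell(k-1-\ell)\leq n-2$. So in any case $\lambda(n,k)\geq \ell$, and \eqref{classical} fails.

Second, let $n\geq 27$ be a power of $3$ and let $k=n/3+3$. Then $W_d(k,3)\geq n/d$ for all $d\mid n$, so $\lambda(n,k)\leq 2$. Let $|H|=3$, take each element of $H+[0,n/9]$ once, and add $2n/3$ terms from $H+\{1,2\}$. The only $3$-term subsums in $H$ are $0$ and $n/3$, while the total sum can be made $2n/3$. Hence $g(n,k)\geq n+4\geq n+\lambda(n,k)+2$.

\section{Upper Bounds for Small $\ell$}\label{sec-small}

We need part of Grynkiewicz's extension of Pollard's Theorem \cite{Gpollard}.

\begin{theirtheorem}\label{thm-pollard}
Let $A,B\subseteq G$ with $|A|,|B|\geq T\geq 1$. Either $\sum_{i=1}^T|A+_iB|\geq T|A|+T|B|-2T^2+1$, or there are $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|<T$ and $A'+B'=A+_TB$.
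\end{theirtheorem}

The sum here is at most $u|G|+T|A+_uB|$, which gives the following.

\begin{lemma}\label{lem-pop}
Let $A,B\subseteq G$, let $1\leq u\leq T\leq |A|,|B|$, and suppose $u|G|\leq T^2$. Either $|A+_uB|\geq |A|+|B|-3T$, or there are $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|<T$ and $A'+B'\subseteq A+_uB$.
\end{lemma}

\begin{proposition}\label{prop-small}
Let $n=|G|$ be sufficiently large, let $2\leq \ell\leq n^{1/10}$, and let $S$ be an $\ell$-critical sequence over $G$ with exactly $k$ distinct terms. Put $T=\lceil n^{3/5}\rceil$ and $k'=(k-4T)^+$. Then
$$\ell\leq \lambda(n,k')\quad\mbox{ and }\quad \ell\leq \lambda(n,k)+1.$$
\end{proposition}

\begin{proof}
Since $W_1(k,\ell)\leq \ell k$, we may assume $k>n^{0.85}$. If $\ell k'\leq n$, then $W_1(k',\ell)\leq n-\ell^2$ and $W_1(k,\ell-1)\leq n+4\ell T-k$, which give both conclusions. So assume $\ell k'>n$.

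Let $A=X_1=\supp(S)$ and $X_j=A+_{2\ell}X_{j-1}$ for $j\in[2,\ell]$. For $j\geq 2$, each element of $X_j$ is a sum of $j$ distinct elements of $A$ avoiding any $\ell-j$ prescribed elements. Indeed, the summands can be chosen greedily until two remain. Of the $2\ell$ or more ordered pairs then available, at most $2\ell-4$ contain a forbidden element and at most $2$ have equal entries. Hence
$$X_j+\Sigma_{\ell-j}(S)\subseteq \Sigma_\ell(S)\quad\mbox{ for $j\in[2,\ell]$}.$$

As $\ell k'>n$, there is a least $j\in[2,\ell]$ with $|X_j|<|X_{j-1}|+k-3T$. Lemma \ref{lem-pop} gives a set $X=A'+B'\subseteq X_j$ with $|A'|\geq k'$, $|B'|\geq (j-1)k'$ and $|X|<|A'|+|B'|-2T$. By Kneser's Theorem, $|\mathsf H(X)|>2T$. Put
$$s=\ell-j,\quad Y=X+\Sigma_s(S),\quad H=\mathsf H(Y),\quad d=|H|>2T,\quad q=n/d,$$
and $\mu=\sum_{Z\in G/H}\min\{s,v_Z\}$. The set $Y$ misses $\sigma(S)+H$, and $\phi_H(X)$ has trivial stabilizer. So Theorem \ref{thm-part} and Kneser's Theorem give
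\be\label{count} q-1\geq \lceil k'/d\rceil+\lceil (j-1)k'/d\rceil-1+\mu-s.\ee

We have $\mu\geq 2s$. Otherwise fewer than $s$ terms lie outside some coset, which we may translate to $H$. Elements of $X$ have representations avoiding these terms, so $X\subseteq H$. Also $\Sigma_s(S)$ contains a sum using all of these terms. Thus $Y$ meets $\sigma(S)+H$, a contradiction. Moreover, a coset contains at most $d$ distinct terms and $s\leq d$, so
\be\label{mu} \mu\geq is+\min\{\rho,s\}\quad\mbox{ whenever $k\geq id+\rho$ with $i,\rho\geq 0$}.\ee

Let $c=\lceil k'/d\rceil$. If $c=1$, then \eqref{count} gives $n\geq d+(j-1)k'+sd\geq \ell k'$, contrary to assumption. So $c\geq 2$. Since $k>(c-1)d+4T$, we have $\mu\geq cs$, and \eqref{count} yields
\be\label{count2} q-2\geq (c-1)\ell.\ee
By Lemma \ref{lem-W}.5, this proves $\ell\leq \lambda(n,k')$, and also $\ell\leq \lambda(n,k)$ if $k\leq cd$. If $d\leq 4\ell T$, then \eqref{count2} gives $n\geq \ell(k'-d)\geq \ell k-8\ell^2T$, so $W_1(k,\ell-1)\leq n-2$.

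In the remaining case, $d>4\ell T$ and $k=cd+\rho$ with $0<\rho\leq 4T$. Then $\lceil (j-1)k'/d\rceil\geq (j-1)c$. From \eqref{count}, \eqref{mu} and Lemma \ref{lem-W}.5,
$$q-1\geq (c-1)\ell+j-1+\min\{\rho,s\}\geq (c-1)\ell+\min\{\rho,\ell-1\}>W_d(k,\ell-1).$$
Hence $\ell-1\leq \lambda(n,k)$.
\end{proof}

\section{Upper Bounds for Large $\ell$}\label{sec-large}

We use Lev's description of sets with small doubling \cite[Theorem 1.1]{lev}, which sharpens a theorem of Deshouillers and Freiman. We also use the cyclic case of a theorem of Girard, Griffiths and Hamidoune \cite{GGH}.

\begin{theirtheorem}\label{thm-lev}
There is an absolute constant $C_0$ such that, if $B\subseteq G$ has $|2B|<\frac94|B|$, then one of the following holds for some subgroup $H$.
\begin{itemize}
\item[1.] $B$ lies in an $H$-coset and $|H|<C_0|B|$.
\item[2.] $B\subseteq P+H$ for an arithmetic progression $P$ with $|P|>1$ and $(|P|-1)|H|\leq |2B|-|B|$.
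\item[3.] $B$ meets exactly three $H$-cosets, and these are not in arithmetic progression.
\end{itemize}
\end{theirtheorem}

\begin{theirtheorem}\label{thm-ggh}
If $A$ is a subset of a cyclic group and $1\leq r\leq |A|-1$, then $|\Sigma_r(A)|\geq |A|$.
\end{theirtheorem}

\begin{lemma}\label{lem-slice}
Let $V$ be a sequence with all terms in one coset of a subgroup $H$.
\begin{itemize}
\item[1.] If $1\leq r\leq |V|-1$, then $|\Sigma_r(V)|\geq |\supp(V)|$.
\item[2.] If $r\geq 2$ and one can delete $r-2$ terms leaving more than $\frac12|H|+1$ distinct terms, then $\Sigma_r(V)$ is an $H$-coset.
\end{itemize}
\end{lemma}

\begin{proof}
For Item 1, we may assume $a=|\supp(V)|\geq 2$. Fix $(r-a+1)^+$ terms whose deletion preserves the support, and apply Theorem \ref{thm-ggh}. For Item 2, translate into $H$ and let $B$ be the remaining support. For $z\in H$ we have $|B\cap (z-B)|\geq 3$, while $2b=z$ has at most two solutions.
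\end{proof}

By a \emph{coset progression} we mean a set $Q=H+\{t\omega:\;t\in[-c,c]\}$, where $H\leq G$, $\omega\in G$ and $c\geq 0$. Note that $|2Q|\leq 2|Q|$.

\begin{lemma}\label{lem-prog}
There is an absolute integer constant $C_1$ such that, if $0\in B=-B\subseteq G$ and $|2B|<\frac94|B|$, then $B\subseteq Q\subseteq C_1B$ for some coset progression $Q$.
\end{lemma}

\begin{proof}
Kneser's Theorem gives $|jB|\geq \min\{|\la B\ra|,\,j|B|/2\}$. So we can take $Q=\la B\ra$ whenever $|\la B\ra|/|B|$ is bounded by an absolute constant. This covers Theorem \ref{thm-lev}.1. It also covers Theorem \ref{thm-lev}.2 when $B$ meets at most two cosets, for then $B+H$ is a subgroup. Theorem \ref{thm-lev}.3 is impossible, since a cyclic group has at most one element of order $2$.

So let $B$ lie in $p$ distinct $H$-cosets in progression with difference $\omega$, meet at least three of them, and satisfy $|B|>\frac45(p-1)|H|$. Put $t_0=\lfloor (3p-8)/5\rfloor\geq 0$. For $|t|\leq t_0$ we have $2|B|>(p+|t|)|H|$, so $t\omega+H\subseteq B-B=2B$ by the pigeonhole principle. Also $B$ meets more than $\lceil p/2\rceil$ of the cosets, hence two adjacent ones, so $\pm\omega+H\subseteq 4B$. Thus $t\omega+H\subseteq 6B$ for $|t|\leq t_0+1$. As $t_0+1\geq p/4$, the coset progression with $c=p$ lies between $B$ and $24B$.
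\end{proof}

The next lemma uses the greedy growth of subset sums, which goes back to Erd\H{o}s and Heilbronn and to Olson \cite{olson}. Such growth arguments were combined with small doubling theorems by Szemer\'edi and Vu \cite{SV} and by Conlon, Fox and Pham \cite{CFP}.

\begin{lemma}\label{lem-res}
For $\epsilon>0$ and $M\geq 1$, there is $C=C(\epsilon,M)$ with the following property. Let $V$ be a sequence over a group $K$ with at least $k_0>0$ distinct terms, and suppose $b:=\epsilon|K|/k_0+C\log(2|K|)\leq k_0/2$. Then there are a partition of $V$ into sequences $U,R_1,\ldots,R_M$, with $|R_i|=2r_i$ and $\sum_i|R_i|\leq b$, and a coset progression $Q\subseteq K$, such that $\supp(U)-\supp(U)\subseteq Q$ and each $\Sigma_{r_i}(R_i)$ contains a translate of $Q$.
\end{lemma}

\begin{proof}
The function $\partial_X(z)=|(X+z)\setminus X|$ is subadditive in $z$. Let $N=4M/\epsilon$, and let $\delta>0$ be small in terms of $N$. We build sets $X_1,\ldots,X_{2M}$ one after another. Each starts as $X=\{0\}$. While there are unused terms $x,y$ of $V$ with $\partial_X(x-y)>\min\{\delta|X|,Nk_0\}$, we use them to replace $X$ by $X+\{x,y\}$. Each set takes at most $|K|/(Nk_0)+\log|K|/\log(1+\delta)$ steps. So at most $b$ terms are used, for suitable $C$.

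Let $U$ consist of the unused terms, and let $B=\supp(U)-\supp(U)$, so $|B|\geq k_0/2$. Let $\theta=\max_i\min\{\delta,Nk_0/|X_i|\}$, with the maximum attained by the set $X$. Then $\partial_{X_i}(z)\leq j\theta|X_i|$ for all $i$ and $z\in jB$. Since $\sum_z|X\cap(X+z)|=|X|^2$, it follows that
$$|jB|\leq 2|X|\leq 4N|B|/\theta\quad\mbox{ for $j\leq 1/(2\theta)$}.$$
Let $I$ be the largest integer with $2^I\leq 1/(100C_1\theta)$. Then $|2^IB|\leq 800NC_12^I|B|<(9/4)^I|B|$, because $I$ is large when $\delta$ is small. Hence Lemma \ref{lem-prog} applies to $2^jB$ for some $j<I$. It gives $Q\supseteq B$ with $\partial_{X_i}(z)\leq |X_i|/100$ for all $i$ and $z\in Q$.

By averaging, there is $x\in X_{2i-1}$ with $|(x+Q)\setminus X_{2i-1}|\leq |Q|/100$, and there is $y\in X_{2i}$ with $|(y+2Q)\setminus X_{2i}|\leq |2Q|/50\leq |Q|/25$. So for each $w\in Q$, some $z\in Q$ has $x+z\in X_{2i-1}$ and $y+w-z\in X_{2i}$. Thus $x+y+Q\subseteq X_{2i-1}+X_{2i}$, and we let $R_i$ consist of the terms used for these two sets.
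\end{proof}

\begin{proposition}\label{prop-large}
Let $n=|G|$ be sufficiently large, let $k\geq \sqrt n$, and let $n^{1/10}\leq \ell\leq \frac45n$. Suppose
\begin{itemize}
\item[(a)] $W_d(k,\ell-1)\geq n/d-1$ for every divisor $d\geq 2$ of $n$, and
\item[(b)] $W_1(k,\ell)\geq n-1$, and also $W_1(k,\ell-1)\geq n-1$ if $\ell\leq k/2$.
\end{itemize}
Then $0\in\Sigma_n(S)$ for every sequence $S$ over $G$ of length $n+\ell$ with exactly $k$ distinct terms.
\end{proposition}

\begin{proof}
Suppose there is a family of counterexamples $S$ with $n\rightarrow\infty$. The symbols $o$, $O$ and $\sim$ refer to this family, and we pass to subfamilies whenever needed. The letter $\gamma$ denotes various positive constants. Let $h=\min\{\ell,\lfloor k/2\rfloor\}$. By (b) and $k\geq\sqrt n$, we have $h\geq n^{1/10}$ and $n\leq 3hk$.

Let $\epsilon\rightarrow 0$ and $M=\lceil 1/\epsilon\rceil$, where $\epsilon$ decreases so slowly that $\epsilon\geq 1/\log n$ and $C(\epsilon,M)\log^2n=o(h)$. Apply Lemma \ref{lem-res} to $S$ with $K=G$ and $k_0=k/2$. Suppose all but at most $\epsilon|K|/k$ terms of $U$ lie in a coset of a proper subgroup of $K$. Then we translate $S$ so that this coset becomes the subgroup, and start again with the terms of $U$ in it. As $|K|$ at least halves each time, the total number of terms set aside is $O(\epsilon n/k+C\log^2n)=o(h)$.

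We end with a subgroup $K$ and disjoint subsequences $U,R_1,\ldots,R_M$ of $S$ over $K$, where $|U|=n+\ell-o(h)$. More than $\epsilon|K|/k$ terms of $U$ lie outside any coset of a proper subgroup of $K$. Translate so that $0\in\supp(U)$, and call this term $x_0$. Let $Q=H+\{t\omega:\;|t|\leq c\}$ be the final coset progression. Then $\supp(U)\subseteq Q$, so $K=H+\la\omega\ra$. Put
$$d=|H|,\qquad q=n/d,\qquad q_1=|K|/d,\qquad W=W_d(k,\ell)\geq \max\{\ell,q-1\}.$$

The \emph{level} of $x\in K$ is the integer $t\in(-q_1/2,q_1/2]$ with $x\in t\omega+H$. The level of a sequence is the sum of the levels of its terms. We may \emph{shift}, that is, subtract $t\omega$ from all terms and $t$ from their levels. We may also \emph{reflect}, that is, negate $\omega$ and all levels. Let $D_s(V)$ be the difference between the largest and smallest levels of $s$-term subsequences of $V$. Counting separately for each $t$ gives
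\be\label{spread} D_s(V)=\sum_{t\in\Z}\min\{s,\;|V|-s,\;|V_{>t}|,\;|V_{\leq t}|\},\ee
where $V_{>t}$ and $V_{\leq t}$ consist of the terms with level greater than $t$ and at most $t$.

Let $U'$ be a subsequence of $U$. Exchanging one term changes the level of a subsequence of $U'$ by at most $2c$. Hence
\be\label{fill} t\omega+H\subseteq Q+\Sigma_s(U')\ee
for every $t$ between the smallest and largest levels of $s$-term subsequences of $U'$. Since $0\notin\Sigma_{r_1}(R_1)+\Sigma_{n-r_1}(U)$, we get $D_{n-r_1}(U)\leq q_1-2$. In particular, $H\neq K$.

Let $S'$ consist of the terms of $S$ in $K$. Let $a_t\leq d$ be the number of distinct terms of $S'$ at level $t$, and put
$$u_t=\sum_{i>t}a_i,\qquad m_t=\min\{\ell,\,|S'_{>t}|,\,|S'_{\leq t}|\},\qquad \Omega(e)=\sum_t(m_t-e)^+.$$
By \eqref{spread} and the last bound,
\be\label{omega-up}\Omega(e_0)\leq q_1-2\quad\mbox{ for some $e_0=o(h)$}.\ee
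We may assume that either $d=o(k)$ or $k=O(d)$.

\subsection*{Claim A} We have $\Omega(e)\geq (1-o(1))W$ for every $e=o(h)$. If $k=O(d)$, then also $\max_tm_t\sim \ell$.

\begin{proof}
Shift so that a median term of $U$ has level $0$. Let $U_0$ consist of the terms of $U$ at level $0$, and let $e_+$ and $e_-$ count the terms of $U$ with positive and negative level. As $|U|\geq 2\ell$, we have $m_0\geq \min\{\ell,e_+\}$ and $m_{-1}\geq \min\{\ell,e_-\}$. If $|U_0|\geq n$, then $U_0$ is $(|U_0|-n)$-critical over $H$. So $|U_0|\leq n+d$. Also $U_0$ has at most $d$ distinct terms. Therefore
\be\label{off} e_++e_-\geq \max\{\ell,k\}-d-o(h).\ee
Let $k_1=\sum_ta_t=k-o(h)$.

Suppose $d=o(k)$. Then \eqref{off} gives $m_{-1}+m_0\geq (1-o(1))\ell$. Let $\psi(u)=\min\{\ell,u,k_1-u\}$, so $m_t\geq \psi(u_t)$. The sum $\sum_ta_t\psi(u_t)$ is a Riemann sum of mesh at most $d$ for $\int_0^{k_1}\psi$, and so equals $h(k-h)+o(hk)$. Writing $\sum'$ for a sum over $t\notin\{-1,0\}$, we obtain
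\be\label{riemann}
\begin{split}
d\,\Omega(e)\geq{}& (1-o(1))\big(d\ell+h(k-h)\big)\\
&+{\sum}'(d-a_t)(m_t-e)^++{\sum}'a_t\big(m_t-\psi(u_t)\big).
\end{split}
\ee
Both sums have nonnegative summands, so Lemma \ref{lem-W}.3 gives the claim.

Now suppose $k=O(d)$, so $q=O(h)$. If $e_+\geq (1-o(1))\ell$, then $m_0\sim\ell$. For $i\geq 1$ we then have
$$m_i\geq \min\{\ell,(u_0-id)^+\}\quad\mbox{ and }\quad m_{-i}\geq \min\{\ell,(k_1-u_0-id)^+\}-o(\ell).$$
As $k/d$ is bounded, this gives
\be\label{near}\sum_{|t|\leq k/d}(m_t-e)^+\geq W_d(k_1,\ell)-o(\ell)=W-o(\ell),\ee
and the claim holds. By reflection, it remains to exclude $e_+,e_-\leq (1-\gamma)\ell$.

In that situation, let $P_+$ and $P_-$ be the sums of the absolute values of the positive and the negative levels in $U$. For $r=o(h)$, the extreme levels of $(n-r)$-term subsequences of $U$ are $-P_-$ and $P_+$. So
$$\epsilon|K|/k<e_++e_-\leq P_++P_-<q_1,$$
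whence $d<k/\epsilon$. Let $z_i+Q\subseteq\Sigma_{r_i}(R_i)$. The pigeonhole principle, applied to the partial sums of the $z_i$, gives a nonempty set $I$ with $\sum_{i\in I}z_i\in t\omega+H$ and $|t|\leq q_1/M$. If $P_+,P_-\geq q_1/M$, then \eqref{fill} gives an $n$-term zero-sum using $r_i$ terms of $R_i$ for each $i\in I$. So we may assume $P_-=o(h)$. Then $|U_0|-n\geq \gamma\ell-o(h)$, and in particular $\ell=O(d)$.

Let $a=|\supp(U_0)|$. If $a\geq \gamma k$, then $d\geq \gamma\sqrt n$ and $\ell':=\lfloor 16d/a\rfloor+2=O(\log n)$. Thus $U_0$ contains an $\ell'$-critical sequence over $H$ with $a\geq 8\sqrt d$ distinct terms, contrary to Proposition \ref{prop-small} and Lemma \ref{lem-W}.3. Hence $a=o(k)$, and $U$ has $k-o(k)$ distinct terms with positive level. It follows that $q>P_+\geq (1-o(1))k^2/(2d)$. On the other hand, (b) gives $q\leq (k^2/4+\ell+1)/d=k^2/(4d)+O(1)$. This is a contradiction, since $k^2/d>\epsilon k\rightarrow\infty$.
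\end{proof}

Claim A and \eqref{omega-up} force $q_1=q$. Thus $K=G$, $S'=S$, and
\be\label{tight}\Omega(e)\sim W\sim q\quad\mbox{ whenever $e_0\leq e=o(h)$}.\ee

Let $L_-$ and $L_+$ be the extreme levels of $\ell$-term subsequences of $S$, and let $D=L_+-L_-=\sum_tm_t$. Call an integer $t$ \emph{full} if $t\omega+H\subseteq\Sigma_\ell(S)$. Since $\sigma(S)\notin\Sigma_\ell(S)$, the level of $S$ is not full, and no $q$ consecutive integers are all full.

Order the terms of $S$ by level, and let $S_e$ be obtained by deleting the $e$ highest and the $e$ lowest terms. Define $L_-^e$, $L_+^e$ and \emph{$e$-full} as above, using $(\ell-e)$-term subsequences of $S_e$. By \eqref{spread}, $L_+^e-L_-^e=\Omega(e)$.

\subsection*{Claim B} Let $e_0\leq e=o(h)$ and $0\leq f=o(q)$. If every integer in $[L_-^e+f,L_+^e-f]$ is $e$-full, then every integer in $[L_-+f,L_+-f]$ is full.

\begin{proof}
Let $x$ be a term whose level differs from that of $x_0$ by $t\neq 0$, so $|t|\leq q/2$. Choose $R_i$ not using this term, and let $U'$ be $U$ without the terms $x_0$ and $x$. Then
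$$\Sigma_{r_i}(R_i)+\Sigma_{n-r_i-1}(U')+\{x_0,x\}\subseteq\Sigma_n(S)\neq G.$$
By \eqref{spread}, \eqref{fill} and Claim A, the sum of the first two sets contains $q-o(q)$ consecutive cosets. Hence $t=o(q)$. So any two levels in $S$ differ by $o(q)$.

Now pair the $e$ highest terms $x_i$ with the $e$ lowest terms $y_i$. We have $\Sigma_{\ell-e}(S_e)+\sum_{i=1}^e\{x_i,y_i\}\subseteq\Sigma_\ell(S)$. Adding the pairs one at a time to an interval of $q-o(q)$ levels creates no gap.
\end{proof}

Let $\tau$ and $\beta\leq\tau$ be the levels of the $\ell$-th highest and the $\ell$-th lowest term. Then $m_t=\ell$ for $\beta\leq t<\tau$, while $m_t=|S_{>t}|<\ell$ for $t\geq \tau$ and $m_t=|S_{\leq t}|<\ell$ for $t<\beta$. If $m_{t_0}\geq \ell'$, then Lemma \ref{lem-W}.6 gives, summand by summand,
\be\label{compare} W_d(k,\ell')\leq \sum_t\min\{\ell',m_t\}.\ee
In particular,
\be\label{slack} D\geq W_d(k,\ell-1)+\tau-\beta\quad\mbox{ if $\tau>\beta$}.\ee
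We will improve \eqref{compare} several times by changing the numbers $a_t$ before applying Lemma \ref{lem-W}.6. To \emph{move a unit} from level $i$ to level $t$ means to decrease $a_i>0$ and increase $a_t<d$ by one. We also record that
\be\label{twolevel}\mbox{if $\ell=q$ and $k<2d$, then $k>d+\ell$}.\ee
Indeed, suppose $k\leq d+\ell$. If $\ell\leq k/2$, then $\ell<d$ and $W_1(k,\ell-1)\leq (\ell-1)(d+1)\leq n-2$. If $\ell>k/2$, then $W_1(k,\ell)\leq \ell+(\ell-1)(d-1)\leq n-2$, as $d>k/2$ is large. Both contradict (b).

\subsection*{Claim C} If $\tau>\beta$, then some integer strictly between $L_-$ and $L_+$ is not full.

\begin{proof}
Suppose otherwise. If $d=1$, then $L_-$ and $L_+$ are also full, and $D\geq n-1$ by \eqref{compare} and (b), which is impossible. So $d\geq 2$. As $D\leq q$, it follows from \eqref{slack} and (a) that $\tau-\beta=1$, that $D=q$, and that equality holds in \eqref{slack}. Neither $L_-$ nor $L_+$ is full.

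Shift and reflect so that $\beta=0$, $\tau=1$ and $|S_{\leq 0}|\geq |S|/2>\ell$. The $\ell$ lowest terms include some, but not all, of the terms at level $0$. So $a_0<d$ by Lemma \ref{lem-slice}.1. If a level other than $0$ and $1$ were occupied, moving a unit from it to level $0$ would make \eqref{slack} strict. Hence only these two levels are occupied, and $\ell=D=q$.

There are at least $(\ell d+\ell)/2\geq d+\ell-2$ terms at level $0$. As $L_-$ is not full, Lemma \ref{lem-slice}.2 gives $a_0\leq d/2+1$. By \eqref{twolevel}, $a_1-(\ell-2)>d/2+1$. But then Lemma \ref{lem-slice}.2 shows that $L_+$ is full.
\end{proof}

\subsection*{CASE 1} $d=o(k)$.

\smallskip

Let $\kappa=k/d\rightarrow\infty$. By \eqref{tight} and Lemma \ref{lem-W}.3, we have $q\geq h\kappa/17$, and both sums in \eqref{riemann} are $o(hk)$ for $e=e_0$.

Choose $e\geq 2e_0$ with $e/h\rightarrow 0$ sufficiently slowly, and let $J=[j_0,j_1]$ be the smallest interval containing the levels of the terms of $S_e$. Since $m_t>e$ for $j_0\leq t<j_1$, the first sum in \eqref{riemann} gives
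\be\label{holes}\sum_{t\in J}(d-a_t)=o(k).\ee
At most $2e$ terms have level outside $J$. So $|J|\sim\kappa$, and consecutive terms of $S_e$ differ in level by $o(\kappa)$.

The second sum in \eqref{riemann} locates $\tau$ and $\beta$. If $u_\tau>0.7k$, then $\ell>0.7k$, and every $t$ with $0.6k\leq u_t\leq 0.7k$ has $m_t\geq u_t\geq\psi(u_t)+0.2k$. The sum would then be at least $\gamma k^2$. Hence $u_\tau\leq 0.7k$, and by reflection $u_{\beta-1}\geq 0.3k$. So
$$\tau-j_0\geq \kappa/4\quad\mbox{ and }\quad j_1-\beta\geq\kappa/4.$$
Similarly, if $\ell\geq k/3$ and $u_\tau<0.1k$, then every $t$ with $0.1k\leq u_t\leq 0.2k$ has $\beta\leq t<\tau$. Then $m_t=\ell\geq\psi(u_t)+0.1k$, which is again impossible. With the reflected statement, this gives
\be\label{middle} u_\tau,\;k-u_{\beta-1}\geq 0.1k\quad\mbox{ and }\quad j_1-\tau,\;\beta-j_0\geq\kappa/20\qquad\mbox{ if $\ell\geq k/3$}.\ee

Let $w=\lfloor\kappa/1000\rfloor$ and $s=\ell-e$. Let $B$ be the set of distinct terms with level in $[\tau-w,\tau-1]$, and let $V$ be $S_e$ with one copy of each element of $B$ deleted. By \eqref{holes} and the pigeonhole principle, $\Sigma_2(B)$ contains $t\omega+H$ for all $t\in[2\tau-2w+o(\kappa),\,2\tau-o(\kappa)]$. Consecutive terms of $V$ differ in level by at most $w+o(\kappa)$, so the same holds for the consecutive levels attained by its $(s-2)$-term subsequences.

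The largest of these levels is $L_+^e-2\tau-o(\kappa)$. The smallest is at most $L_-^e-2\tau+(b+2)|J|$, where $b$ counts the deleted terms among the $s$ lowest terms of $S_e$. If $\ell<k/3$, then $b=0$, because more than $\ell$ distinct terms lie below $B$. Otherwise $b\leq k/1000\leq 3h/1000$. In either case $(b+2)|J|\leq q/3$. Adding $\Sigma_2(B)$ and $\Sigma_{s-2}(V)$, we find that all integers in $[L_-^e+q/3,\,L_+^e-o(\kappa)]$ are $e$-full. The reflected statement, \eqref{tight} and Claim B now show that
\be\label{almost}\mbox{all integers in $[L_-+o(\kappa),\,L_+-o(\kappa)]$ are full, so $D\leq q+o(\kappa)$}.\ee

If $\ell<k/3$, then $\tau-\beta\geq\kappa/3-1$, and \eqref{slack} with (a) or (b) contradicts \eqref{almost}. So \eqref{middle} applies. If $\tau=\beta$, shift so that both are $0$. Then $S$ has level $L_++L_-$, while \eqref{middle} gives $L_+,-L_-\geq k\kappa/200$. So the level of $S$ is full by \eqref{almost}, a contradiction. Hence $\tau>\beta$.

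Suppose $a_t<d$ for some $t\in[\beta-w,\tau+w]$. Take $t_0=\beta$ and $\ell'=\ell$ in \eqref{compare}. Move a unit to level $t$, from the highest occupied level if $t>\beta$ and from the lowest otherwise. By \eqref{middle}, this saves one in each of at least $\kappa/20-w$ summands. So $D\geq W+\kappa/20-w$, contrary to \eqref{almost}.

Thus $a_t=d$ throughout $[\beta-w,\tau+w]$. For $1\leq i\leq w$, adding an arbitrary term of level $\tau-i$ to the $\ell-1$ highest terms shows that $L_+-i$ is full. Likewise $L_-+i$ is full. Together with \eqref{almost}, this contradicts Claim C.

\subsection*{CASE 2} $k=O(d)$.

\smallskip

Here $\ell\leq W\sim q=O(h)$. So $o(\ell)$ and $o(h)$ have the same meaning, and $\ell=O(d)$. Changing $k$ by $o(\ell)$ changes $W_d(k,\ell)$ by $o(\ell)$. Normalize as in Claim A, so $m_0\sim\ell$. By \eqref{near} and \eqref{tight}, $m_t=o(\ell)$ for $|t|>k/d$.

We may assume that $m_t/\ell$ converges for each $t$. Call $t$ \emph{essential} if the limit is positive. As $m_t$ is unimodal, the essential integers form a bounded interval $[j_0,j_1-1]$ containing $0$. Only $o(\ell)$ terms have level outside $[j_0,j_1]$, and
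\be\label{ess}\sum_{t=j_0}^{j_1-1}m_t=W+o(\ell).\ee

\subsection*{Claim D} We may assume $a_t+a_{t+1}\geq d+\gamma\ell$ for every essential $t$.

\begin{proof}
Otherwise we may assume $a_t+a_{t+1}\leq d+o(\ell)$ for some essential $t$. After discarding $o(\ell)$ units, we can empty all levels outside $[j_0,j_1]$ and merge levels $t$ and $t+1$ into one. If $t\neq 0$, then Lemma \ref{lem-W}.6 with $t_0=0$ (in the original numbering) bounds $W$ by the sum in \eqref{ess} minus $m_t-o(\ell)$. If $t=0$ and some $i\in\{-1,1\}$ is essential, then taking $t_0=i$ saves $m_i-o(\ell)$ instead. Both contradict \eqref{ess}. So $0$ is the only essential integer, $q\sim\ell$, and $k\leq d+o(\ell)$.

Now (b) gives $h(k-h)\geq (1-o(1))\ell d$, which forces $h=\ell=o(k)$ and $k\sim d$. Using (b) again, $(\ell-1)(d-1)\geq (\ell-1)(k-\ell+1)\geq n-1$, so $\ell\geq q+2$. If $d$ were even, Lemma \ref{lem-W}.5 would give $W_{d/2}(k,\ell)\leq \ell+o(\ell)<2q-1$, contrary to (a). So $d$ is odd.

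Shift so that $\supp(S)\cap H$ has at least $(\frac12-o(1))d$ elements. Repeatedly deleting nonempty subsequences with sum in $H$ leaves at most $q-1\leq \ell-3$ terms of $S$, none in $H$, whose sum lies in $\sigma(S)+H$. Add distinct terms from $H$ until there are $\ell-3$ terms. Let $B$ be the set of unused elements of $\supp(S)\cap H$, so $|B|\geq(\frac12-o(1))d$.

Proper subgroups of $H$ have order at most $d/3$. So Lemma \ref{lem-pop}, with $T=\lceil\sqrt{5d}\rceil$, and Kneser's Theorem give $|B+_5B|\geq(\frac23-o(1))d$. Hence for each $z\in H$ there is $b\in B$ with $z-b\in B+_5B$. One of the five representations of $z-b$ has distinct summands different from $b$. Thus $\Sigma_3(B)=H$ and $\sigma(S)\in\Sigma_\ell(S)$, a contradiction.
\end{proof}

Choose $e_0\leq e=o(h)$ so that all terms of $S_e$ have level in $[j_0,j_1]$, and let $s=\ell-e$. By Claim D, $S_e$ has at least three terms at each of these levels, and more than $d$ distinct terms at any two adjacent ones together. For essential $t$, call an $s$-term subsequence of $S_e$ \emph{$t$-mixed} if it uses some but not all of the terms at level $t$, and likewise at level $t+1$. By Lemma \ref{lem-slice}.1 and the pigeonhole principle, the level of a $t$-mixed subsequence is $e$-full.

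Delete two terms from each of the levels $t$ and $t+1$ of $S_e$. The levels of the $t$-mixed subsequences are obtained by adding $2t+1$ to the levels of the $(s-2)$-term subsequences of what remains. No level has become empty, so they form an interval, whose endpoints are within $O(1)$ of $L_-^e$ and $L_+^e$.

For some $t$, this interval contains $L_+^e-1$. To see this, start with the $s$ highest terms of $S_e$. If $\tau>j_0$ and at least two of them have level $\tau$, exchange one of these for a term of level $\tau-1$. Otherwise $\tau<j_1$ and at least two terms of level $\tau$ are unused, and we exchange a term of level $\tau+1$ for one of level $\tau$. By reflection, one of the intervals contains $L_-^e+1$. Claim B now shows that every integer strictly between $L_-$ and $L_+$ is full.

By Claim C, $\tau=\beta$, and we shift so that both are $0$. The level $L_++L_-$ of $S$ lies in $[L_-,L_+]$ and is not full. After reflecting, we thus have $L_-=0$, and $L_+=D$ is not full. So no term has negative level, and the number of terms with positive level is $m_0\leq \ell-1$. Also $m_0=\max_tm_t\sim\ell$.

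Suppose $a_0\leq d/2+1$. If $1$ is essential, discard the $o(\ell)$ units above level $j_1$ and move as many units as possible from levels greater than $1$ to level $0$. In Lemma \ref{lem-W}.6 with $t_0=0$, the summand for $t=1$ becomes at most $(m_1-d/2+1)^+\leq m_1-\gamma\ell$, contrary to \eqref{ess}. So only $0$ is essential. Then $q\sim\ell$ and $k\leq d/2+\min\{\ell,d\}+o(d)$. Hence $k-h\leq(\frac34+o(1))d$ and $W_1(k,\ell)\leq(\frac34+o(1))n$, contrary to (b).

Therefore $a_0>d/2+1$. There are more than $n$ terms at level $0$. By Lemma \ref{lem-slice}.2, their $r$-term subsums cover $H$ for every $r\in[2,\ell]$. So $L_-$ is full, whence $D\leq q-1$. As $L_+$ is not full, we must have $m_0=\ell-1$ and $a_0<d$. Now \eqref{compare} and (a) give $q-1\leq W_d(k,\ell-1)\leq D$. If a level greater than $1$ were occupied, moving a unit from it to level $0$ would make the second inequality strict. So only levels $0$ and $1$ are occupied, and $\ell-1=D=q-1$. But $k\leq d-1+\min\{d,\ell-1\}$, contrary to \eqref{twolevel}.
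\end{proof}

It remains to combine the two ranges.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\lambda=\lambda(n,k)$. The lower bound is Lemma \ref{lem-lower}. To prove $g(n,k)\leq n+\ell$, we must exclude an $\ell$-critical sequence of length $n+\ell$ with exactly $k^*\geq k$ distinct terms. Note that $\lambda(n,k)$ is nonincreasing in $k$.

Suppose $\lfloor k^2/4\rfloor\leq n-2$, and let $\ell=n-1-\lfloor(k-1)^2/4\rfloor\geq\lfloor k/2\rfloor+1$. Then $W_1(k,\ell-1)=n-2$, so $\lambda\geq \ell-1$, and Item 1 will follow from $g(n,k)\leq n+\ell$. By Theorem \ref{thm-sc}, we may assume $k\geq\sqrt n$, so $n^{1/10}\leq\ell\leq\frac45n$. For $d\geq 2$, Lemma \ref{lem-W}.4 gives
$$dW_d(k,\ell-1)\geq n-2-d/2>n-2d,$$
so (a) holds for $k^*$. Also $W_1(k^*,\ell)\geq W_1(k,\ell)=n-1$. If $\ell\leq k^*/2$, then
$$W_1(k^*,\ell-1)\geq \ell^2-1\geq \ell+(\ell-1)^2\geq W_1(k,\ell).$$
So (b) holds for $k^*$, and Proposition \ref{prop-large} applies.

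Now suppose $\lfloor k^2/4\rfloor\geq n-1$. Then $W_1(k,\lfloor k/2\rfloor)\geq n-1$, which gives $\lambda\leq n/2$. Let $\ell=\lambda+2$. If $\ell\leq n^{1/10}$, then Proposition \ref{prop-small} excludes an $\ell$-critical sequence. Otherwise Proposition \ref{prop-large} does so, since (a) and (b) follow from $\ell-1>\lambda$. This proves the upper bound.

For Items 2 and 3, let $\ell=\lambda+1$. If $n$ is prime, then $\ell\leq\lfloor k/2\rfloor$ and $\ell(k-\ell)\geq n-1$. So Theorem \ref{thm-dh} shows that the $\ell$-term subsums cover the group. Under the hypotheses of Item 3, Lemma \ref{lem-W}.3 gives $2\leq\ell\leq n^{1/10}$, and the first conclusion of Proposition \ref{prop-small} excludes an $\ell$-critical sequence. Finally, $\lambda(n,k)$ changes value $O(n^{1/10})$ times for $k\geq 19n^{9/10}$, and each change excludes $O(n^{3/5})$ values of $k$ from Item 3.
\end{proof}

\end{document}
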